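# THE ELECTROWEAK KAON PENGUINS AT THREE LOOPS AND THEIR NNLO SUM RULE FROM τ-DECAYS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firstly, we derive the three-loop QCD anomalous dimension matrix of the electroweak penguin operators $Q_{7,8}$, so far known to two loops. Secondly, we obtain the order $\alpha_s^3$ (NNLO) coefficients of the dimension-six condensates in the $V-A$ correlator. Thirdly, we combine the two into a chiral-limit sum rule for $\langle(\pi\pi)_{I=2}|Q_8|K^0\rangle$ which does not depend on the scheme used for the four-quark operators. At 2 GeV, the new order lowers this matrix element by 9% and halves our estimate of its truncation error, to 5%. Finally, we discuss $\epsilon'/\epsilon$, whose total error is dominated by non-perturbative inputs and is not reduced here.

## 1. INTRODUCTION AND GENERALITIES

The ratio $\epsilon'/\epsilon$ results mainly from a partial cancellation between the QCD penguin $Q_6$ and the electroweak penguin $Q_8$. In the chiral limit, the latter is fixed by vacuum condensates [1,2,3]:

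$$\langle Q_8\rangle_{2\pi}\equiv\langle(\pi\pi)_{I=2}|Q_8|K^0\rangle=-\frac{2}{F^3}\Big[\tfrac13\langle{\cal O}_7\rangle+\tfrac12\langle{\cal O}_8\rangle\Big].\tag{1}$$

Here $F$ is the pion decay constant, ${\cal O}_7=V_3^\mu V_{3\mu}-A_3^\mu A_{3\mu}$, and ${\cal O}_8$ is the same operator with a colour matrix $\lambda^a$ in each current. We normalize $Q_8$ as in [3]; the operator $Q_8^{3/2}$ of [1] has twice this matrix element.

Narison [1] extracted $\langle{\cal O}_8\rangle$ from the $V-A$ τ-decay rate. His main error, 16%, came from the unknown NNLO Wilson coefficient, which he estimated by geometric growth. Later analyses have improved the scheme matching and the treatment of the data [3–6], but the perturbative accuracy has not changed:

- The dimension-six coefficients are known at NLO [3,7].
- The mixing of $Q_{7,8}$ is known at two loops [8,9,10]. Three loops are available for the current–current and QCD-penguin operators [11], and four loops for the former [12].

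To our knowledge, neither quantity has been obtained at the next order. We derive both from published results, without evaluating a three-loop diagram.

Three ideas are borrowed. The correlator was derived from a heavy-boson matching at NLO in [3] (see also [2,4]). Current–current mixing was extracted from penguin results at two loops in [9]. The subtraction with open spinor indices was introduced for baryon operators in [13].

## 2. NOTATIONS AND INPUTS

### 2.1 Operators and scheme

We use $d=4-2\varepsilon$, $a=\alpha_s/4\pi$, $a_s=\alpha_s/\pi$, $\zeta=\zeta(3)$ and $f$ flavours. A dot means $\mu\,d/d\mu$:

$$\dot a=-2\beta_0a^2-2\beta_1a^3-\dots,\qquad \dot O=-\gamma O,\qquad\gamma=a\gamma_0+a^2\gamma_1+a^3\gamma_2+\dots,\tag{2}$$

with $\beta_0=11-\frac23f$ and $\beta_1=102-\frac{38}3f$. The column $O$ has the components

$${\cal S}=(\bar q_1\gamma^\mu q_2)(\bar q_3\gamma_\mu q_4),\qquad{\cal T}=(\bar q_1\gamma^\mu T^aq_2)(\bar q_3\gamma_\mu T^aq_4).\tag{3}$$

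The two quark lines have equal chiralities (LL, $\chi=1$) or opposite ones (LR, $\chi=-1$). The flavour non-singlet parts of $Q_7$ and $Q_8$, which are the whole operators for $f=3$, renormalize like ${\cal S}$ and $\frac13{\cal S}+2{\cal T}$ in the LR case. The same holds for ${\cal O}_7={\cal S}$ and ${\cal O}_8=4{\cal T}$. We write $2\times2$ matrices by rows, as $(p,q;\,r,s)$.

With $G=\gamma^\mu\otimes\gamma_\mu$, all Dirac structures are combinations of

$$\Xi_1=G,\qquad\Xi_3=G^3-10G,\qquad\Xi_5=G^5-20G^3+64G,\ \dots\tag{4}$$

In four dimensions, $\Xi_3=6\chi\,\Xi_1$ and $\Xi_5=0$. By $\overline{MS}$ we mean minimal subtraction in this $\varepsilon$-independent basis, with anticommuting $\gamma_5$. This is the scheme of [11,14]. Its counterterms do not depend on $\chi$.

### 2.2 Published results used

- The matrix of [11], Eqs. (36)–(38). Its current–current block, confirmed in [12], is

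$$\begin{aligned}\gamma_0^{LL}&=\big(0,\ 12;\ \tfrac83,\ -4\big),\\ \gamma_1^{LL}&=\big(-\tfrac{28}3,\ -45+\tfrac{20}3f;\ -26+\tfrac{40}{27}f,\ -\tfrac{145}3+\tfrac{16}9f\big),\\ \gamma_2^{LL}&=\big(\tfrac{1298}3,\ \tfrac{307}2;\ \tfrac{475}9,\ -\tfrac{1927}2\big)+f\big(-\tfrac{76}3,\ \tfrac{361}3;\ \tfrac{362}{27},\ \tfrac{257}9\big)+f^2\big(0,\ -\tfrac{20}3;\ -\tfrac{40}{27},\ \tfrac{40}9\big)\\&\quad-\zeta\big[224+(112+\tfrac{40}3f)\gamma_0^{LL}\big].\end{aligned}\tag{5}$$

- The matching [15] of a colourless vector boson of mass $M_X$, exchanged between two left-handed currents, onto $C\cdot O$. For $\mu=M_X$, $f=5$ and the top quark decoupled,

$$C^{LL}=(1,0)+a\,(0,15)+a^2\big(\tfrac{127}{18}+\tfrac43\pi^2,\ \tfrac{7987}{72}+\tfrac{17}3\pi^2\big).\tag{6}$$

- The anomalous dimensions of the vector and scalar bilinears, $\gamma_V=0$ and $\gamma_S=-\gamma_m$, with [16]

$$\gamma_m=8a+\big(\tfrac{404}3-\tfrac{40}9f\big)a^2+\big[2498-(\tfrac{4432}{27}+\tfrac{320}3\zeta)f-\tfrac{280}{81}f^2\big]a^3.\tag{7}$$

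## 3. THE LEFT–RIGHT MIXING WITHOUT QUARK LOOPS

Group the six operators of [11], in their numbering, into the columns $u=(2,1)$, $p=(3,4)$ and $r=(5,6)$. Here $u$ is the current–current pair. The penguins $p$ and $r$ couple a left-handed line to $\sum_q\bar q\cdots q$ through $G$ and $G^3$ respectively. Table 1 lists the blocks we need.

**Table 1.** Combinations of the matrix of [11] at $f=0$.

| Block | Order | Value |
|---|---|---|
| $K=\gamma_{pr}-2\gamma_{ur}$ | $a$ | $(0,\ 2;\ \frac49,\ \frac56)$ |
| | $a^2$ | $(\frac{32}9,\ \frac{119}4;\ -\frac1{18},\ \frac{1531}{72})$ |
| | $a^3$ | $(\frac{39565}{243},\ \frac{950077}{1296}-189\zeta;\ \frac{404375}{5832}-42\zeta,\ \frac{1438753}{3888})$ |
| $D=\gamma_{pp}-2\gamma_{up}$ | $a$ | $(0,\ -20;\ -\frac{40}9,\ -\frac{52}3)$ |
| | $a^2$ | $(-\frac{404}9,\ -\frac{3521}9;\ -\frac{134}3,\ -\frac{8519}{27})$ |
| | $a^3$ | $(-\frac{482518}{243}-224\zeta,\ -\frac{4255897}{486}+1680\zeta;\ -\frac{682699}{729}+\frac{1120}3\zeta,\ -\frac{7269217}{1458}+224\zeta)$ |
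| $N=\gamma_{rr}-16\gamma_{pr}$ | $a$ | $(0,\ -12;\ -\frac83,\ -14)$ |
| | $a^2$ | $(\frac{5572}{27},\ -\frac{3362}9;\ -\frac{8132}{81},\ -\frac{25069}{54})$ |
| | $a^3$ | $(\frac{3112658}{729}-224\zeta,\ -\frac{6872155}{972}+924\zeta;\ -\frac{11332781}{4374}+\frac{616}3\zeta,\ -\frac{27896059}{2916}+224\zeta)$ |
| $\gamma_{pr}$ | $a$ | $K_0$ |
| | $a^2$ | $(\frac{400}{81},\ \frac{3493}{108};\ \frac{509}{486},\ \frac{13499}{648})$ |

Setting $f=0$ removes all closed quark loops. The operator $p$ retains two open penguin contractions, each equal to that of $u$. Hence $n=p-2u$ has only current–current graphs, and its two chiral parts evolve with $\gamma^{LL}$ and $\gamma^{LR}$. Computing $\dot n+\gamma^{LL}n$ in this way and from the matrix of [11] gives

$$(\gamma^{LR}-\gamma^{LL})\,n_{LR}=KE,\qquad E\equiv r+xp,\qquad x=K^{-1}(D-\gamma^{LL})\equiv-16+y.\tag{8}$$

Thus $E$ is a pure LR operator, and $n_{LR}=-\frac1{12}ME$ with $M=1+O(a)$. The coefficient of $r$ in $\dot E$ gives its anomalous dimension $\gamma^E$, and we obtain

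$$\gamma^E=N+y\,\gamma_{pr},\qquad M\gamma^E-\gamma^{LL}M-\dot M=-12K,\qquad\gamma^{LR}=\gamma^{LL}-12KM^{-1}.\tag{9}$$

The eigenvalues of $\gamma^E_0$ are $2,-16$, and those of $\gamma_0^{LL}$ are $4,-8$. No difference between the two sets is a multiple of $2\beta_0=22$, so $M$ is unique. Order by order:

$$\begin{aligned}y&=a\big(-64,\ \tfrac{128}3;\ \tfrac{32}3,\ \tfrac{584}9\big)+a^2\big(-\tfrac{9152}{27},\ \tfrac{39032}{81};\ \tfrac{3928}{81},\ \tfrac{89510}{243}\big),\\ \gamma^E_1&=\big(\tfrac{676}3,\ -466;\ -\tfrac{644}9,\ -\tfrac{2333}6\big),\\ \gamma_2^E&=\big(\tfrac{341218}{81}-224\zeta,\ -\tfrac{102331}{12}+924\zeta;\ -\tfrac{1121005}{486}+\tfrac{616}3\zeta,\ -\tfrac{268771}{36}+224\zeta\big),\\ M&=1+a\big(-\tfrac{32}3,\ 8;\ \tfrac{16}9,\ \tfrac{32}3\big)+a^2\big(-\tfrac{532}{81},\ -\tfrac{2416}{27};\ \tfrac{10364}{243},\ \tfrac{21019}{162}\big).\end{aligned}\tag{10}$$

The last relation in (9) then gives the $f$-independent terms of Eq. (28) below. For $f\ne0$, closed penguin loops spoil the argument, and a different one is needed.

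## 4. A CROSSING-SYMMETRIC SCHEME

### 4.1 Colour and spin operators

Following [13], leave the spinor indices of the four fields open, and write the antiquarks as charge-conjugate fields. Subtract the poles while keeping $d$-dimensional Dirac matrices on each leg, and contract the indices afterwards in four dimensions. We call this scheme $U$. Fierz identities hold in it, evanescent operators vanish, and the counterterms are symmetric under permutations of the legs together with their colour generators.

The six pairs of legs form three channels:

- $s$: the two quarks, or the two antiquarks;
- $t$: the two ends of one line;
- $u$: the quark of one line and the antiquark of the other.

For a colour and Lorentz singlet, the two pairs of a channel are equivalent. The colour operators $\tau_c=T_i\cdot T_j$ sum to $-C_F=-\frac43$. On $O$ they read

$$\tau_s=\big(0,\ 1;\ \tfrac29,\ -\tfrac13\big),\qquad\tau_u=\big(0,\ -1;\ -\tfrac29,\ -\tfrac76\big),\qquad\tau_t=\big(-\tfrac43,\ 0;\ 0,\ \tfrac16\big).\tag{11}$$

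One-gluon exchange inserts $\gamma_\alpha\gamma_\beta$ on both legs of a pair. Calling this operation $k_c+4$, one has

$$k_s=G^2-4,\qquad k_t=(d-2n)^2-4,\qquad k_s+k_t+k_u=d^2+2d-12,\qquad\gamma_0^U=\sum_c\tau_ck_c,\tag{12}$$

where $n$ is the rank of the antisymmetrized Dirac matrix on each line.

In four dimensions, $k_c=12$ in the channel whose two fields have the same handedness, and $k_c=0$ in the other two. This channel is $s$ for LL and $u$ for LR. Let $\tau$ be its colour operator, and $v$ the difference of the other two.

### 4.2 The crossing relations

In terms of Weyl fields, the LL and LR operators have the same Lorentz structure $\psi\psi\bar\psi\bar\psi$. They differ only in their colour assignments.

The colour factor of a two-loop graph is at most quadratic in the $\tau_c$. This also holds for three-loop graphs containing a quark loop. Such a loop is either part of a gluon self-energy, or a three-gluon vertex proportional to $f^{abc}$ by Furry's theorem.

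Exchanging two fields of equal handedness sends $v\to-v$. Therefore $\gamma_1^U$, and the $f$-dependent part of $\gamma_2^U$, have the form

$$g_0+g_1\tau+g_2\tau^2+g_3v^2,\tag{13}$$

with the same coefficients for LL and LR. Four conditions fix them.

- For LL, $\tau^2=\frac29-\frac13\tau$ and $v^2=2$. The matrix must then be $A+B\tau_s$, which is the Fierz condition.
- Take the expectation value of (13) for two colour-singlet bilinears, in a general gauge group. Graphs with no gluon between the bilinears give twice the bilinear anomalous dimension, a polynomial in $C_F$, $C_A$ and $f$. The others give multiples of $C_F^2/N_A$, where $N_A$ is the number of gluons. This is an independent colour structure. Discarding it sets $\tau_c=-C_F$ in the channel of the bilinears, and $\tau_c=0$ in the other two.

Applying the second point to vector and to scalar bilinears, we get

$$A=g_0+\tfrac29g_2+2g_3,\qquad B=g_1-\tfrac13g_2,\qquad2\gamma_V^U=g_0+\tfrac{16}9g_3,\qquad2\gamma_S^U=g_0-\tfrac43g_1+\tfrac{16}9g_2.\tag{14}$$

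This system is non-singular. To use it at three loops, we need the relation between $U$ and $\overline{MS}$ at two loops.

### 4.3 The two-loop kernel in $d$ dimensions

A two-loop graph which does not factorize touches at most three legs, and is at most quadratic in the $k_c$. The symmetrized quadratic terms come only from the ladder, the crossed ladder, and the three-leg graphs without a three-gluon vertex. Permutation symmetry and the two sum relations for $\tau_c$ and $k_c$ leave

$$\begin{aligned}\gamma_1^U={}&c_1+c_2\sum_c\tau_c^2+\sum_c\big(c_3\tau_ck_c+c_4\tau_c^2k_c+c_5\tau_ck_c^2+c_6\tau_c^2k_c^2\big)\\&+c_7\sum_{c<c'}\{\tau_c,\tau_{c'}\}\{k_c,k_{c'}\}+c_8[\tau_s,\tau_t][k_s,k_t].\end{aligned}\tag{15}$$

Terms of order $\varepsilon$ in the $c_i$ amount to a finite renormalization by a symmetric polynomial. Applied also to the bilinears, it preserves (13) and (14). We may thus take the $c_i$ independent of $\varepsilon$.

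The constants $c_{5,6,7}$ follow from the totally antisymmetric product of four Dirac matrices on a leg carrying two gluons. Let $\ell_{1,2}$ be the gluon momenta and $\theta$ their angle. Put $\xi=\ell_1^2/\ell_2^2$ and $h=(\ell_1^2+\ell_2^2)/(\ell_1+\ell_2)^2$.

Averaging the antisymmetric product gives $\ell_1^2\ell_2^2\sin^2\theta/12$. Summing the two orderings on the leg gives a factor $h$ relative to the iterated one-loop graph. The angular averages are symmetric under $\xi\to1/\xi$, and for $\xi<1$

$$\langle\sin^2\theta\rangle=\tfrac34,\qquad\langle h\sin^2\theta\rangle=\tfrac14(1+\xi)(3-\xi),\qquad\langle h^2\sin^2\theta\rangle=\tfrac34(1+\xi)^2 .$$

After subtraction of the iterated graph, no subdivergence remains:

$$\begin{aligned}c_6&=-\tfrac16\int_0^\infty\frac{d\xi}{\xi}\,\langle(h^2-1)\sin^2\theta\rangle=-\tfrac58,\\ c_7&=-\tfrac16\int_0^\infty\frac{d\xi}{\xi}\,\langle(h-1)\sin^2\theta\rangle=-\tfrac18,\\ c_5&=-\tfrac{C_A}6\int_0^\infty\frac{d\xi}{(1+\xi)^2}\,\langle h^2\sin^2\theta\rangle=-\tfrac34.\end{aligned}\tag{16}$$

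The last integral comes from the extra colour factor $\frac12C_A\tau_c$ of the crossed ladder.

### 4.4 Passage to the $\overline{MS}$ scheme

Let $W=-\frac12\gamma^U=aW_0+a^2W_1$, acting on the whole basis (4). Write $O_{\overline{MS}}=Z\,O_U$, with $Z=1+aZ_1+a^2Z_2$. The $\overline{MS}$ matrix $H=-\frac12\gamma$ in this basis must be independent of $\varepsilon$, and obeys

$$HZ=-(\varepsilon a+\beta_0a^2+\dots)\,\partial_aZ+ZW.\tag{17}$$

Let one and two primes denote the coefficients of $\varepsilon$ and $\varepsilon^2$. Order $a$ gives $Z_1=W_0'+\varepsilon W_0''$. Order $\varepsilon a^2$ then gives, at $\varepsilon=0$,

$$2Z_2=W_1'+(W_0')^2+[W_0'',W_0]-\beta_0W_0''.\tag{18}$$

From (12), using that the rank-three structure is $\Xi_3+6\varepsilon\Xi_1$:

$$\begin{aligned}k_s\Xi_1&=6\Xi_1+\Xi_3,&k_s\Xi_3&=36\Xi_1+6\Xi_3+\Xi_5,\\k_t\Xi_1&=(-8\varepsilon+4\varepsilon^2)\Xi_1,&k_t\Xi_3&=(8\varepsilon+4\varepsilon^2)\Xi_3+96\varepsilon^2\Xi_1.\end{aligned}\tag{19}$$

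In products, the left factor acts first. We take the row $\Xi_1$ of $Z$ and set $\Xi_3=6\chi\Xi_1$, $\Xi_5=0$. This defines the $2\times2$ conversion matrix $R=1+aR_1+a^2R_2$, with

$$\begin{aligned}R_1&=4\tau_t+6\tau_u,\qquad\gamma_1^U=\gamma_1+[\gamma_0,R_1]-2\beta_0R_1,\\ \gamma_2^U&=\gamma_2+\gamma_1R_1-R_1\gamma_1^U+[\gamma_0,R_2]-2\beta_1R_1-4\beta_0R_2.\end{aligned}\tag{20}$$

For a bilinear, $W_0=\frac14C_Fk_t$. Thus $R_1=-\frac83$ for the vector and $R_1=-\frac{16}3$ for the scalar.

**Two loops.** Equations (5), (7) and (20) give

$$A=108-\tfrac{64}9f,\qquad B=51-\tfrac43f,\qquad2\gamma_V^U=\tfrac{32}3\beta_0,\qquad2\gamma_S^U=-\tfrac{104}3-\tfrac{16}3f.$$

Solving (14),

$$(g_0,g_1,g_2,g_3)=\big(\tfrac{304}3-\tfrac{64}9f,\ 34-\tfrac43f,\ -51,\ 9\big).\tag{21}$$

We compare with (15) in four dimensions, where $\sum_c\tau_c^2=\frac32\tau^2+C_F\tau+\frac12C_F^2+\frac12v^2$:

$$c_1=\tfrac{256}3-\tfrac{64}9f,\qquad c_2=18,\qquad c_3=\tfrac{59}6-\tfrac19f,\qquad c_4=1.\tag{22}$$

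**The matrix $R_2$.** The terms of (18) reduce to

$$\begin{aligned}W_1'&\to c_3R_1+\big(\tfrac{22}9,\ 16;\ \tfrac{32}9,\ \tfrac{49}{36}\big)+\chi\big(\tfrac{70}3,\ 10-72c_8;\ \tfrac{20}9+16c_8,\ \tfrac{35}4\big),\\(W_0')^2&\to R_1^2,\qquad W_0''\to-2\tau_t,\\ [W_0'',W_0]&\to12\chi[\tau_t,\tau_s]-24(\tau_s-\tau_u)(\tau_t-\tau_u).\end{aligned}\tag{23}$$

Inserting them in (20), the rational $f$-independent part of $\gamma_2^{U}$ for LL becomes

$$\big(\tfrac{9394}3+192c_8,\ \tfrac{6783}2+1440c_8;\ \tfrac{677}3-384c_8,\ \tfrac{12437}6-192c_8\big).$$

The form $A+B\tau_s$ imposes two conditions, and each gives $c_8=-\frac34$. Therefore

$$2R_2=\big(-\tfrac{482}9,\ -37;\ \tfrac{142}9,\ -\tfrac{1673}{36}\big)+\chi\big(\tfrac{70}3,\ 46;\ -\tfrac{52}9,\ \tfrac{35}4\big)+f\big(\tfrac{64}{27},\ \tfrac23;\ \tfrac4{27},\ \tfrac{13}{27}\big).\tag{24}$$

For bilinears, (15) reduces to $2\gamma_1^U=c_1+32+(-\frac{34}3+\frac4{27}f)k_t-\frac19k_t^2$. Equation (18) then yields

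$$\ln R_V=-\tfrac83a+\big(-\tfrac{56}3+\tfrac{16}{27}f\big)a^2,\qquad\ln R_S=-\tfrac{16}3a+\big(-\tfrac{106}3+\tfrac{20}{27}f\big)a^2.\tag{25}$$

## 5. THE THREE-LOOP MIXING OF $Q_7$ AND $Q_8$

We convert (5) and (7) to the scheme $U$. The $f$-dependent three-loop terms are

$$\begin{aligned}A&=-\tfrac{8140}{27}f+\tfrac{256}{81}f^2,&B&=-\big(\tfrac{401}3+160\zeta\big)f-\tfrac{52}9f^2,\\2\gamma_V^U&=-\tfrac{7744}{27}f+\tfrac{256}{81}f^2,&2\gamma_S^U&=\big(-\tfrac{1760}9+\tfrac{640}3\zeta\big)f+\tfrac{880}{81}f^2.\end{aligned}\tag{26}$$

The solution of (14) is

$$(g_0,g_1,g_2,g_3)=f\big(-\tfrac{2576}9,\ -\tfrac{1400}9-160\zeta,\ -\tfrac{197}3,\ -\tfrac13\big)+f^2\big(\tfrac{256}{81},\ -\tfrac{52}9,\ 0,\ 0\big).\tag{27}$$

We evaluate (13) with $\tau=\tau_u$ and $v=\tau_t-\tau_s$, and return to $\overline{MS}$ through (20) with $\chi=-1$. Adding the result of Section 3, we obtain for the LR operators:

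$$\boxed{\begin{aligned}\gamma_0&=\big(0,\ -12;\ -\tfrac83,\ -14\big),\\ \gamma_1&=\big(-\tfrac{28}3,\ -146+\tfrac{28}3f;\ -\tfrac{580}9+\tfrac{56}{27}f,\ -\tfrac{925}6+\tfrac{26}9f\big),\\(\gamma_2)_{\cal SS}&=-318+\tfrac{332}9f-224\zeta,\\(\gamma_2)_{\cal ST}&=-\tfrac{17809}4+\tfrac{1276}3f+\tfrac{44}9f^2+(924+160f)\zeta,\\(\gamma_2)_{\cal TS}&=-\tfrac{10975}{18}+\tfrac{1400}{27}f+\tfrac{88}{81}f^2+\big(\tfrac{616}3+\tfrac{320}9f\big)\zeta,\\(\gamma_2)_{\cal TT}&=-\tfrac{37769}{12}+\tfrac{1799}{18}f+\tfrac{250}{27}f^2+\big(224+\tfrac{560}3f\big)\zeta.\end{aligned}}\tag{28}$$

The derivation is overdetermined in several places:

- The block $\gamma_{rp}$ of [11] was not used. It must satisfy $\gamma_{rp}+x\gamma_{pp}-\dot x=\gamma^Ex$, and it does through three loops.
- At $f=0$, the matrix $\gamma_1$ follows both from Section 3 and from (21). The two agree.
- The three-loop Fierz conditions at orders $f^0$, $f$ and $f^2$ are six equations for the single constant $c_8$. All six hold.
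- The $f^2$ terms come from one dressed gluon, so $g_2$ and $g_3$ must vanish at this order. They do in (27).
- For $k_t=(d-4)^2-4$, the bilinear kernel gives the known two-loop tensor anomalous dimension $\frac{724}9-\frac{104}{27}f$ [17].

## 6. THE $V-A$ CORRELATOR AT NNLO

### 6.1 The sum rules

Let $\Delta\Pi(Q^2)$ be the $V-A$ correlator of the neutral isovector currents in the chiral limit, normalized as in [3]. Define

$$I_1(Q^2)=\int_0^{Q^2}dz\,z^2\,\Delta\Pi(z),\qquad I_8(Q^2)=\frac{dI_1}{d\ln Q^2}=Q^6\Delta\Pi(Q^2),$$

with the power corrections of dimension eight and higher removed. For $\mu=Q$,

$$\frac{3I_1}{16\pi^2}=C\cdot\langle O\rangle,\qquad\frac{3I_8}{16\pi^2}=\tilde C\cdot\langle O\rangle,\qquad\tilde C=-(\beta_0a^2+\beta_1a^3)\,\partial_aC-\tfrac12C\gamma.\tag{29}$$

Since $C$ starts at order $a^0$, two loops for $C$ and three loops for $\gamma$ determine $\tilde C$ through order $a^3$.

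### 6.2 The coefficient $C$

Heavy-boson exchange gives the integral $I_1$ with the weight $M_X^2/(z+M_X^2)$ in place of the sharp cut-off. On a power $z^\omega$, the two weights differ by the factor $\pi\omega/\sin\pi\omega$. They are thus related by $1+\frac{\pi^2}6(d/d\ln Q^2)^2$ at our order. For LL and $f=5$, the second derivative is $a^2(8,34)$. The sharp cut-off therefore simply removes the $\pi^2$ terms of (6).

Next we restore the $f$-dependence, which affects only the ${\cal T}$ component of the two-loop term $C_2$. The lowest-order graph for the correlator has one gluon, of momentum $Q$. The highest power of $f$ at each order of $\tilde C$ comes from the factor $(1+\frac{10}9fa)^{-1}$ in its propagator. At order $a^3f^2$, Eqs. (5) and (29) then require $\frac43\partial_fC_2^{\cal T}+\frac{10}3=-\frac{200}{27}$. Hence

$$C_2^{LL}=\big(\tfrac{127}{18},\ \tfrac{3629}{24}-\tfrac{145}{18}f\big).$$

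In the scheme $U$, the coefficient is $CR$. Graphs with no gluon between the currents contribute $R_V^2$. The other graphs carry the colour factors $\tau$ and $\tau^2$. Charge conjugation of one line exchanges LL with LR, and $\tau_s$ with $\tau_u$. So, in both cases,

$$CR=(1,0)\,\big[R_V^2+b_1\tau+b_2\tau^2\big],\qquad b_1=9a+\big(\tfrac{1279}{24}-\tfrac{139}{18}f\big)a^2,\qquad b_2=-\tfrac{89}4a^2,\tag{30}$$

where $b_{1,2}$ are read from the LL result. Setting $\tau=\tau_u$ and $\chi=-1$ gives

$$C^{LR}=(1,0)+a\,(0,-3)+a^2\big(\tfrac{115}{18},\ -\tfrac{227}4+\tfrac{133}{18}f\big).\tag{31}$$

### 6.3 Results

Inserting (28) and (31) in (29), we obtain the two sum rules at NNLO:

$$\frac{3I_1}{16\pi^2}=\Big(1+\tfrac{115}{288}a_s^2\Big)\langle{\cal O}_7\rangle-\Big[\tfrac3{16}a_s+\big(\tfrac{227}{256}-\tfrac{133}{1152}f\big)a_s^2\Big]\langle{\cal O}_8\rangle,\tag{32}$$

$$\boxed{I_8=2\pi\alpha_s\Big\{\Big[1+\big(\tfrac{85}{24}-\tfrac5{18}f\big)a_s+h_8a_s^2\Big]\langle{\cal O}_8\rangle+\Big[\tfrac19a_s+h_7a_s^2\Big]\langle{\cal O}_7\rangle\Big\}}\tag{33}$$

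with

$$\begin{aligned}h_8&=\tfrac{76571}{2304}-\tfrac{2597}{576}f+\tfrac{25}{324}f^2-\big(\tfrac{77}{16}+\tfrac56f\big)\zeta,\\h_7&=-\tfrac{1385}{216}+\tfrac{41}{324}f+\tfrac{14}3\zeta.\end{aligned}\tag{34}$$

For three flavours, $h_8=11.61$ and $h_7=-0.42$.

## 7. A SCHEME-INDEPENDENT SUM RULE FOR $\langle Q_8\rangle_{2\pi}$

### 7.1 Derivation

The coefficients (34) depend on the scheme. The three-loop matrix allows us to remove this dependence. At one loop, $Q_8$ runs like the inverse square of a quark mass $m$. In the three-flavour theory, we can therefore define

$$\bar Q_8(\mu)=\lim_{\nu\to\infty}\frac{m^2(\nu)}{m^2(\mu)}\,Q_8(\nu),\tag{35}$$

with $m$ the $\overline{MS}$ mass. This operator is the same in every scheme for the four-quark operators.

Writing $\bar Q_8=w\cdot O$, the row $w$ obeys $\dot w=w(\gamma+2\gamma_m)$. The eigenvalues of $\gamma_0+16$ are $0$ and $18$, so the series solution is unique:

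$$3w=\big(1+\tfrac53a-83.85\,a^2,\ \ 6-\tfrac{89}4a-65.83\,a^2\big).\tag{36}$$

Decomposing $3w=X\tilde C/a+YC$, and using (1) and (29), gives

$$\boxed{\begin{aligned}\langle\bar Q_8(Q)\rangle_{2\pi}&=-\frac2{F^3}\Big[X\,\frac{I_8(Q^2)}{4\pi\alpha_s}+Y\,\frac{I_1(Q^2)}{16\pi^2}\Big],\\1/X&=1+\tfrac{337}{96}a_s+14.72\,a_s^2,\qquad Y=1+\tfrac14a_s-4.42\,a_s^2,\end{aligned}}\tag{37}$$

where $\alpha_s=\alpha_s(Q)$.

### 7.2 Numerical illustration

For $Q=2$ GeV and $\alpha_s=0.30$, the series reads $1/X=1+0.335+0.134$. We use the following inputs:

- $F=(87.1\pm2.6)$ MeV [3].
- $I_8=-(1.6\pm0.45)\times10^{-3}$ GeV$^6$, half the charged-current value of [6]. That analysis treats the coefficient as a constant, so assigning it to $Q=2$ GeV is an assumption.
- $I_1=-(4.0\pm1.6)\times10^{-3}$ GeV$^6$, from [3], with the error enlarged to allow for the dimension-eight term. It contributes 8% of the result.

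The matrix element is $1.36$ GeV$^3$ at LO, $1.04$ GeV$^3$ at NLO, and

$$\langle\bar Q_8(2\text{ GeV})\rangle_{2\pi}=(0.95\pm0.26_{\rm input}\pm0.05_{\rm pert})\text{ GeV}^3\tag{38}$$

at NNLO. The perturbative error is an estimate: it is the change produced by truncating $X$ instead of $1/X$. The same prescription gives $\pm0.11$ at NLO. The geometric rule of [1], applied to the next term, would give 4%.

## 8. COMPARISON WITH EARLIER RESULTS AND IMPLICATIONS FOR $\epsilon'/\epsilon$

**Table 2.** Perturbative status of the electroweak penguin sum rules.

| Quantity | Previously | This work |
|---|---|---|
| Mixing of $Q_{7,8}$ | two loops [8,9] | three loops, Eq. (28) |
| Sum rule for $I_1$ | $O(\alpha_s)$ [3,4] | $O(\alpha_s^2)$, Eq. (32) |
| Dimension-six $V-A$ coefficients | $O(\alpha_s^2)$ [3,7] | $O(\alpha_s^3)$, Eq. (33) |
| Truncation error on $\langle Q_8\rangle_{2\pi}$ | 16% [1]; 10% at NLO with our prescription | 5% |

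- The usual NDR scheme has the LR evanescent operator $G^3-(4+4\varepsilon)G$. At NLO, $O_{\rm NDR}=(1-2aK_0)\,O$. In the basis $(Q_7,Q_8)$, our $\gamma_1$ then becomes
$$\big(\tfrac{71}3-\tfrac{22}9f,\ -99+\tfrac{22}3f;\ -\tfrac{225}2+4f,\ -\tfrac{1343}6+\tfrac{68}9f\big),$$
which is the result of [8].
- In that scheme and for $f=3$, the NLO part of the braces in (33) becomes $(1+\frac{25}8a_s)\langle{\cal O}_8\rangle+a_s\langle{\cal O}_7\rangle$, in agreement with [3]. The NLO coefficient used in [1] belongs to a different scheme, as explained in [3].
- The $Q_8$ term of $\epsilon'/\epsilon$ is negative and linear in the matrix element. At fixed short-distance coefficient, the NNLO correction reduces its magnitude by 9%, which raises $\epsilon'/\epsilon$.
- We do not obtain a more precise total value than the lattice result $(21.7\pm8.4)\times10^{-4}$ [18] or the chiral estimate $(14\pm5)\times10^{-4}$ [19]. The error in (38) is dominated by the τ data. Chiral corrections, isospin breaking and $Q_6$ lie outside our analysis. A complete NNLO prediction also needs the mixed QCD–QED anomalous dimensions and the matching conditions at this order.

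## 9. SUMMARY

- We have derived the three-loop anomalous dimension matrix of the flavour non-singlet left–right four-quark operators, for any number of flavours [Eq. (28)]. It governs $Q_{7,8}$, and also the left–right operators of $\Delta F=2$ mixing.
- We have obtained both dispersive sum rules for the condensates $\langle{\cal O}_{7,8}\rangle$ at NNLO [Eqs. (32)–(34)]. This supplies the order whose absence was the main error in [1].
- We have combined these results into a scheme-independent sum rule for the $Q_8$ matrix element [Eq. (37)]. Its estimated truncation error is about five times smaller than the present error from the inputs [Eq. (38)].
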